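# Ultraviolet Divergences of the Kähler WZW Model in Four and Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine the loop order at which the Wess-Zumino-Witten model on a flat $2n$-dimensional Kähler manifold first diverges on shell, for every $n\ge2$ and every compact simple group. For $n\ge3$ it diverges at one loop, and we give the four-point divergence in closed form in all dimensions. In four dimensions it is finite at two loops as well as at one, but diverges at three loops, with a coefficient that we compute. The divergences respect the toroidal symmetry. That symmetry therefore makes the model finite in no dimension above two.

## 1 Introduction

The 2D Wess-Zumino-Witten (WZW) model is ultraviolet finite and has an affine Kac-Moody symmetry. Its 4D analogue on a Kähler surface [2] has a two-toroidal symmetry [3] and is one-loop finite on shell, although power counting says it is non-renormalizable [4, 5]. Inami, Kanno and Ueno [1] constructed this Kähler WZW (KWZW) model in every dimension $2n$. They found an $n$-toroidal current algebra and identified the field equation with the Donaldson-Uhlenbeck-Yau (DUY) equation.

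Two questions about finiteness were left open. The first is whether the one-loop cancellation survives for $n\ge3$. Partial cancellations in six and eight dimensions were reported in [1]. The second is whether the 4D model is finite beyond one loop. This was raised in [4], and a non-rigorous argument for finiteness to all orders was given in [5].

The 4D one-loop amplitudes are known to be the all-plus gluon amplitudes [6]. More recently, Costello [7] found logarithms in two-loop operator products of the 4D model, and constructed an $SO(8)$ theory with an extra field in which they cancel. To our knowledge, the on-shell divergences of the model itself have not been determined beyond one loop for $n=2$, or at any order for $n\ge3$.

In this paper we answer both questions, for every compact simple group.

**(A)** The model is one-loop finite on shell if and only if $n\le2$. For $n\geq3$, the divergence of degree $2n-2k$ in the cutoff is non-trivial for every $3\le k\le n$, including the logarithmic one. Its four-point value is eq. (16).

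**(B)** The 4D model is finite on shell at two loops and divergent at three loops. The four-point divergence is eq. (22).

We also show that, unlike the 4D model, the model with $n\ge3$ scatters non-trivially at tree level.

Result (A) is proved by an exact calculation of heat-kernel coefficients. Result (B) is derived with the standard tools of perturbation theory, which we do not re-prove: locality of counterterms, infrared power counting, the cutting rules, and the analyticity and crossing of massless four-point integrals. The idea of reading a divergence from four-dimensional cuts is taken from Bern, Chi, Dixon and Edison [8], who applied it to gravity.

## 2 $2n$D KWZW model in a background field

We work on ${\bf R}^{2n}$ with a constant complex structure $J$. The terms we find are the curvature-independent part of the divergences on a general Kähler manifold. The projector $\Pi=\frac12(1+iJ)$ onto $(1,0)$ components satisfies $\Pi^T=1-\Pi$ and $\Pi^T\Pi=0$. Hence any two vectors in its image have zero scalar product.

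Let $G$ be compact and simple. We use an invariant inner product $\langle\,,\rangle$ on its Lie algebra and an orthonormal basis $T^a$. All matrices and traces are in the adjoint representation, where the $T^a$ are real and antisymmetric. For $g=e^\phi$ put

$$A_\mu=\Pi_{\mu\nu}\,g^{-1}\partial_\nu g,\qquad D_\mu=\partial_\mu+[A_\mu,\,\cdot\,].\tag{1}$$

The KWZW action of [1] is specified by its variation,

$$\delta S=-\frac2\lambda\int\langle g^{-1}\delta g,\ \partial\cdot A\rangle ,\tag{2}$$

where $\lambda\propto f_\pi^{2-2n}$. Its kinetic term is $\frac1{2\lambda}\int\langle\partial_\mu\phi,\partial_\mu\phi\rangle$.

The curvature $F$ of $A$ has type $(1,1)$, and $\partial\cdot A=\frac i2J_{\mu\nu}F_{\mu\nu}$. Thus $\partial\cdot A=0$ is the DUY equation. The toroidal symmetry $g\to h_L(\bar z)\,g\,h_R(z)$ acts on $A$ as a gauge transformation by $h_R$.

Integrating (2) along the path $ge^{\sigma\xi}$ gives

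$$S[ge^\xi]-S[g]=-\frac2\lambda\int_0^1d\sigma\int\Big\langle\xi,\ \partial\cdot A+D_\mu\big(\Pi_{\mu\nu}\,e^{-\sigma\xi}D_\nu e^{\sigma\xi}\big)\Big\rangle .\tag{3}$$

Every vertex in (3) is gauge covariant. We regularize by continuing in $n$ while keeping $J^2=-1$, which preserves this covariance. In particular, the $2n$D model serves as a symmetric regulator of the 4D model.

The quadratic part of (3) is $\frac1{2\lambda}\int\langle\xi,H\xi\rangle$ with $H=-D_\mu D_\mu$, as found for $n=2$ in [4]. The one-loop effective action is $\frac12{\rm Tr}\ln H$. Its divergences are given by the expansion

$${\rm tr}\,e^{-\tau H}(x,x)\sim(4\pi\tau)^{-n}\sum_k\tau^k\,b_k(x).\tag{4}$$

With a proper-time cutoff $\Lambda^{-2}$, the coefficient $b_k$ multiplies $\Lambda^{2n-2k}$ for $k<n$, and $b_n$ multiplies $\ln\Lambda$.

We call a density *trivial* if it can be written as

$$\langle Z,\partial\cdot A\rangle+\partial_\mu U_\mu .\tag{5}$$

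Here $Z$ and $U_\mu$ are power series in $\phi$, with finitely many derivatives at each order and no explicit dependence on $x$. On-shell finiteness means that the field-dependent divergences are trivial, so that a field redefinition removes them.

The coefficient $b_0$ is constant, $b_1=0$, and $b_2=\frac1{12}{\rm tr}\,F_{\mu\nu}F_{\mu\nu}$ [9]. Since $F=\bar\partial A$, we have

$${\rm tr}\,F_{\mu\nu}F_{\mu\nu}=-2\,{\rm tr}\,\partial_\mu A_\nu\,\partial_\nu A_\mu=-2\,{\rm tr}(\partial\cdot A)^2+\text{total derivative}.\tag{6}$$

So $b_2$ is trivial for every $n$. This gives the known one-loop finiteness for $n\le2$.

## 3 Plane-wave solutions of the DUY equation

We will test densities on exact solutions built from plane waves. Take complex null momenta $p_j$ and Lie algebra elements $T_j$. Define

$$e_j=\Pi p_j,\qquad M_{ij}=-2\,e_i\cdot p_j,\qquad s_{ij}=-2p_i\cdot p_j=M_{ij}+M_{ji}.$$

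We write $s=s_{12}$, $t=s_{23}$ and $u=s_{13}$. The matrix $M$ has zero diagonal and rank at most $n$.

Let $\theta_j$ be commuting parameters with $\theta_j^2=0$. For an ordered list $I$ of distinct labels, $T_I$ and $\theta_I$ denote products, while $p_I$ and $e_I$ denote sums. We expand

$$g=1+\sum_I\theta_I\,g_I\,T_I\,e^{ip_I\cdot x},\qquad A=i\sum_I\theta_I\,a_I\,T_I\,e^{ip_I\cdot x},$$

with $g_j=1$. The definition (1) and the field equation become

$$g_I\,e_I=\sum_{I=I'I'',\ I''\neq\emptyset}g_{I'}\,a_{I''},\qquad a_I\cdot p_I=0,\tag{7}$$

where $g_\emptyset=1$. For generic momenta these equations have a unique solution. It is $G^{\bf C}$-valued, because the same equation can be solved for $\phi$ in the complexified Lie algebra. At second order,

$$g_{12}=M_{21}/s,\qquad a_{12}=(M_{21}e_1-M_{12}e_2)/s .\tag{8}$$

The ordered four-point tree amplitude is the value of $-p_{123}^2\,g_{123}$ at $s+t+u=0$. From (7) and (8) it equals

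$$\frac{M_{32}M_{21}-M_{23}M_{31}}{t}+\frac{M_{21}(M_{31}+M_{32})}{s}=-\frac{\det(M_{ij})_{i,j\le3}}{st}.\tag{9}$$

For $T_1=T_2=X$ and $T_3=Y$, the sum over orderings is $[X,[X,Y]]\det M/(tu)$. When $n\ge3$ the off-diagonal entries of this $3\times3$ matrix are constrained only by $s+t+u=0$. The tree amplitude is therefore non-zero for all $n\ge3$.

Now let the momenta lie in a fixed complex two-plane ${\bf C}^2\subset{\bf C}^n$. The $(0,1)$ part of a null momentum annihilates its $(1,0)$ part. Hence there are numbers $\zeta_j$ such that

$$M_{ij}=\zeta_j\,[ij],\qquad [ij]=\det(e_i,e_j).$$

The solution of (7) is then

$$g_{1\cdots N}=\prod_{r=1}^{N-1}\frac{\zeta_r}{\zeta_r-\zeta_{r+1}},\qquad a_{1\cdots N}=\frac{g_{1\cdots N}}{\zeta_1}\sum_{j=1}^N\zeta_je_j .\tag{10}$$

This is the known self-dual multi-wave solution [6, 10] in our variables. To check it, note that $a_I\cdot p_I\propto\sum\zeta_j\zeta_k[jk]=0$. In the first equation of (7), the splitting after position $r$ contributes

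$$g_I\big(\zeta_{r+1}^{-1}-\zeta_r^{-1}\big)\sum_{j>r}\zeta_je_j ,$$

where $\zeta_0^{-1}$ is read as zero. The sum over $r$ telescopes to $g_Ie_I$.

Formula (10) has no pole at $p_I^2=0$ for $N\ge3$. Thus all 4D tree amplitudes with four or more legs vanish at non-collinear momenta. By continuity, (10) is also an exact solution when the total momentum is zero, provided the $\zeta_j$ are distinct.

Consider four waves with zero total momentum, so that $\sum e_j=\sum\zeta_je_j=0$. For a local density $b$, let $[b]_4$ be its coefficient of $\theta_1\theta_2\theta_3\theta_4$ on the solution (10). This coefficient does not depend on $x$. Both terms of (5) therefore contribute zero to it, and we obtain the test

$$b\ \text{trivial}\ \Longrightarrow\ [b]_4=0 .\tag{11}$$

We will also need the kinematic factors

$$\kappa_{ij}=\frac{M_{ij}M_{ji}}{s_{ij}},\qquad K=\kappa_{12}\kappa_{34}=\frac{\zeta_1\zeta_2\zeta_3\zeta_4\,[12][34]}{(\zeta_1-\zeta_2)(\zeta_3-\zeta_4)} .\tag{12}$$

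Momentum conservation gives

$$\frac{[12]}{\zeta_3-\zeta_4}=-\frac{[13]}{\zeta_2-\zeta_4},\qquad \frac{[34]}{\zeta_1-\zeta_2}=-\frac{[24]}{\zeta_1-\zeta_3}.$$

So $K$ is invariant under $2\leftrightarrow3$. It is clearly invariant under $1\leftrightarrow2$ and $3\leftrightarrow4$, and hence it is totally symmetric.

## 4 One-loop divergences in $2n$ dimensions

We will compute $[b_k]_4$ for all $k\ge3$. On shell, $H=-\partial^2-2A\cdot\partial$. Each term of $A$ gives a vertex $2a_I\cdot q$, where $q$ is the loop momentum. Let $W$ be the coefficient of $\theta_1\theta_2\theta_3\theta_4\,{\rm tr}(T_1T_2T_3T_4)$ in ${\rm Tr}\ln H$, per unit volume.

Graphs with one or two vertices vanish, because $a_I\cdot a_{I'}=0$ and $a_I\cdot p_I=0$. For the other graphs put

$$q_{j-1}=q_j+p_j,\quad \Delta_j=q_j^2,\quad v_j=2e_j\cdot q_j,\quad v_{j,j+1}=2a_{j,j+1}\cdot q_{j+1},$$

with indices modulo 4. The box and the four triangles, together with one vanishing bubble, give

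$$W=\int\frac{d^{2n}q}{(2\pi)^{2n}}\left[-\frac{(v_1v_2-\Delta_1v_{12})(v_3v_4-\Delta_3v_{34})}{\Delta_0\Delta_1\Delta_2\Delta_3}+\frac{v_1v_{23}v_4}{\Delta_0\Delta_1\Delta_3}+\frac{v_2v_3v_{41}}{\Delta_1\Delta_2\Delta_3}\right].\tag{13}$$

Let $q_\perp$ be the part of the loop momentum orthogonal to ${\bf C}^2$. Form the matrix $M$ for $p_1$, $p_2$ and the ${\bf C}^2$ part of $q_1$. Its new entries are

$$M_{jq}=-v_j,\quad M_{q1}=v_1+\Delta_1-\Delta_0,\quad M_{q2}=v_2+\Delta_2-\Delta_1,\quad M_{qq}=q_\perp^2-\Delta_1 .$$

Its rank is at most two, so its determinant vanishes. By (8) we have $s\,v_{12}=M_{21}(v_1+M_{12})-M_{12}v_2$, and the vanishing of the determinant reads

$$v_1v_2-\Delta_1v_{12}=-\kappa_{12}\,q_\perp^2+\frac1s\big(M_{12}v_2\Delta_0-M_{21}v_1\Delta_2\big).\tag{14}$$

Insert (14), and its analogue for the pair $(3,4)$, into (13). The result is the box integral of $-Kq_\perp^4$ plus a remainder in which every term lacks $\Delta_0$ or $\Delta_2$ in the denominator. The only scale in the denominators of such a term is $t$. The remainder thus equals $(-t)^n$ times a rational function of the momenta.

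We may equally use the pairs $(2,3)$ and $(4,1)$. Since $K$ is symmetric, this gives the same box, and shows that the same remainder is $(-s)^n$ times a rational function. For irrational $n$ the ratio $(t/s)^n$ is not rational. The remainder therefore vanishes identically.

The Gaussian average of $q_\perp^4$ at proper time $\tau$ is $(n-1)(n-2)/\tau^2$. Hence

$$W=-\frac{(n-1)(n-2)}{(4\pi)^n}\,\Gamma(2-n)\,K\int d^3y\,(-Q)^{n-2},\qquad Q=s\,y_0y_2+t\,y_1y_3,\tag{15}$$

where the integral is over the simplex $y_j\ge0$, $\sum y_j=1$. This is the form found by Bern and Morgan [11] for the all-plus amplitude with a scalar in the loop. We have rederived it to fix its normalization in the present model.

The poles of (15) determine the heat coefficients. A graph with $r$ vertices contributes

$$(4\pi\tau)^{-n}(-\tau)^r\int dy\,{\cal N}\,e^{\tau Q}$$

to (4), with $Q$ restricted to a face of the simplex for a triangle. The polynomial ${\cal N}(y)$ is independent of $\tau$ and $n$, again because $a_I\cdot a_{I'}=0$. The same graph contributes

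$$-(-1)^r(4\pi)^{-n}\,\Gamma(r-n)\int dy\,{\cal N}\,(-Q)^{n-r}$$

to $W$. For $s,t<0$ and $n>2$ these parameter integrals converge. So at an integer $k\ge3$, the pole of $W$ is $-(4\pi)^{-k}(k-n)^{-1}$ times the corresponding term of $[b_k]_4$.

Comparing with (15), and using $\int d^3y\prod y_j^{m_j}=\prod m_j!/(3+\sum m_j)!$, we find

$$\boxed{\ [b_k]_4=\frac{(k-1)(k-2)}{(2k-1)!}\;K\sum_{\text{6 cyclic orders}}{\rm tr}(T_1T_2T_3T_4)\;P_{k-2}(s_{12},s_{23})\ }\tag{16}$$

where

$$P_m(s,t)=\sum_{i+j=m}i!\,j!\,s^it^j=\frac{(2m+3)!}{m!}\int d^3y\,Q^m .$$

Both sides of (16) are rational in the momenta, so the restriction $s,t<0$ can be dropped.

It remains to show that (16) is not identically zero. Put $m=k-2\ge1$, $T_1=T_2=X$ and $T_3=T_4=Y$, with $X$ and $Y$ in the real Lie algebra. The sum in (16) becomes the polynomial

$$2\,{\rm tr}(X^2Y^2)\big[P_m(s,t)+P_m(s,u)\big]+2\,{\rm tr}(XYXY)\,P_m(t,u).$$

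* For even $m$, take $Y=X\ne0$. Each $P_m$ is the integral of an even power of $Q$, and ${\rm tr}X^4>0$. The polynomial is positive at real $(s,t)\neq(0,0)$.
* For odd $m$, we have $P_m(s,-s)=0$. At $t=0$ the polynomial equals $-m!\,s^m\,{\rm tr}[X,Y]^2$, which is non-zero when $[X,Y]\ne0$.

Since $K\not\equiv0$, the test (11) shows that $b_k$ is non-trivial for every $k\ge3$. Together with (6), this proves (A).

In six dimensions the standard expression for $b_3$ [9] reduces on shell to $\frac1{90}{\rm tr}\,F_{\mu\nu}F_{\nu\rho}F_{\rho\mu}$. We have shown that the special form of the DUY curvature does not make this term trivial.

Eight dimensions provide an independent check of (16). A constant abelian self-dual field has the heat-kernel factor $(\tau B/\sinh\tau B)^2$, which gives $b_4=\frac1{240}{\rm tr}(F_{\mu\nu}F_{\mu\nu})^2$. For two linearized waves,

$$F^{(i)}_{\mu\nu}F^{(j)}_{\mu\nu}=-\tfrac12M_{ij}M_{ji}\tag{17}$$

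apart from colour and phase factors. This gives $[b_4]_4=K(s^2+t^2+u^2)\,{\rm tr}X^4/120$ when all $T_j=X$, in agreement with (16).

## 5 Two and three loops in four dimensions

We now set $n=2-\epsilon$. Let ${\cal A}^{(L)}$ be the $L$-loop four-point amplitude of the canonical field $\phi/\sqrt\lambda$. It is minus the four-point coefficient of the on-shell Euclidean effective action, continued to Minkowski momenta. In that signature $J$ is complex. The cutting rules hold for each tensor integral separately, so they apply with the vertex factors left unconjugated.

At $n=2$, eq. (15) gives $W=K/96\pi^2$. Hence

$${\cal A}^{(1)}=-\frac{\lambda^2}{32\pi^2}\,d^{abcd}\,K,\tag{18}$$

where $d^{abcd}$ is ${\rm tr}(T^aT^bT^cT^d)$ averaged over all orderings. The one-loop divergence (6) is trivial for all $n$, so no evanescent counterterm is needed.

**Infrared behaviour.** We first check that all poles in $\epsilon$ are ultraviolet. A pinch singularity of a wide-angle massless amplitude consists of a hard part, jets and soft lines [12]. Let the jet virtualities and the soft momenta be of order $\eta$. A jet loop then scales as $\eta^2$, a jet line as $\eta^{-1}$, a soft loop as $\eta^4$ and a soft line as $\eta^{-2}$.

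Every vertex contains two momenta, contracted with $\delta_{\mu\nu}$ or $J_{\mu\nu}$. A vertex with three or more jet lines thus supplies at least $\eta^{1/2}$. A vertex with two jet lines and some soft lines supplies at least $\eta$. This compensates the extra jet line that it creates, so such vertices can be omitted from the count.

Consider a jet with $E$ lines entering the hard part, $I$ lines in all, and $V$ vertices, of which $V_r$ have $r\geq3$ jet lines. It has $I-V$ loops, and $2I=\sum rV_r+E-1$. Its power of $\eta$ is at least

$$2(I-V)-I+\frac V2=\frac{E-1}2+\sum_r\frac{r-3}2\,V_r .\tag{19}$$

A soft subgraph attached by $N$ lines supplies at least $\eta^N$, because each of its own vertices carries $\eta^2$. An exchanged line with only transverse momentum, of order $\eta^{1/2}$, gains a factor $\eta$ from its two ends and is also suppressed.

The only regions not suppressed by a power therefore have no soft lines and $E=1$. These are self-energy insertions on external legs. By $U(n)$ invariance the self-energy depends only on $p^2$. At $\ell$ loops it is proportional to $p^2(\lambda p^2)^\ell$, up to logarithms, so these insertions vanish on shell.

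The same count applies to cut graphs. For a jet joining the hard parts on the two sides of the cut, $E-1$ in (19) is replaced by $E_{\rm left}+E_{\rm right}-2$. The only borderline case is a cut self-energy. After integration at fixed jet momentum $p$, it behaves as $(p^2)^{\ell-1}$ and is integrable. Thus neither the amplitudes nor their cuts have infrared poles.

**Cuts and poles.** Suppose that the lower orders are finite on shell. Then ${\cal A}^{(L)}={\cal R}/\epsilon+{\cal A}_0+O(\epsilon)$, where ${\cal R}$ is the tree matrix element of a local operator.

An $r$-particle cut joins amplitudes with $L_1$ and $L_2$ loops, where $L_1+L_2=L+1-r$. Each of them has $r+2\ge4$ legs. If one is a tree, it vanishes for four-dimensional momenta by Section 3. The other factor is finite and the phase-space integral has no infrared pole, so such a cut is $O(\epsilon)$. This has two consequences:

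* At $L=2$ there is no discontinuity at all.
* At $L=3$ the only surviving cuts are two-particle cuts between two copies of (18).

We will see that in both cases the discontinuities are those of

$$-C_s\ln(-s)-C_t\ln(-t)-C_u\ln(-u),$$

with polynomial coefficients. The scalar functions in a massless four-point amplitude are singular only at $stu=0$. After subtracting these logarithms from ${\cal A}_0$ we are left with a function that has no discontinuity in any channel, and is therefore single-valued.

On the other hand, the bare amplitude scales exactly as $\sigma^{L+1-L\epsilon}$ under $M\to\sigma M$. This gives

$${\cal A}_0(\sigma M)=\sigma^{L+1}\big({\cal A}_0(M)-L\,{\cal R}\ln\sigma\big).$$

Taking $\sigma$ once around the origin and comparing the two descriptions, we obtain

$$L\,{\cal R}=C_s+C_t+C_u .\tag{20}$$

**Two loops.** Here all the $C$'s vanish, so ${\cal R}=0$. To pass from four legs to any number, we classify the possible divergences. By (3), they are gauge-invariant and $U(n)$-invariant polynomials in $F$ and $D$ of dimension six.

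Terms with two $F$'s reduce to terms with three by partial integration, the Bianchi identity and $D_\mu F_{\mu\nu}=0$, which holds on shell. Since $F_{\alpha\bar\beta}$ is traceless on shell, three $F$'s can only be contracted as

$$c^{abc}F^a_{\alpha\bar\beta}F^b_{\beta\bar\gamma}F^c_{\gamma\bar\alpha}.$$

The tensor $c^{abc}$ is built from structure constants, so it is invariant under all automorphisms of the Lie algebra. This excludes the symmetric cubic invariant and leaves $c^{abc}\propto f^{abc}$.

There is thus a single candidate operator for all $n$. The coefficient $b_3$ must be a multiple of it, so by (16) its 4D four-point matrix element is non-zero. Since ${\cal R}=0$, its coefficient in the two-loop divergence vanishes. The model is two-loop finite on shell, again with no evanescent counterterm.

**Three loops.** Let $l_1,l_2$ be the cut momenta in the $s$-channel, with sum $P$. The two-body phase space has volume $1/8\pi$, and there is a symmetry factor $\frac12$. Hence $C_s$ is $1/32\pi^2$ times the angular average of the product of the two one-loop amplitudes. By (12) and (18),

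$$C_s=\frac{\lambda^4}{(32\pi^2)^3}\;c_s\,\kappa_{12}\kappa_{34}\;\overline{\kappa(l_1,l_2)^2},\qquad c_s=d^{abij}d^{cdij},$$

where the bar denotes the average. From the definition of $M$,

$$s\,\kappa(l_1,l_2)=\frac{s^2}4+(l_1\cdot JP)^2 .$$

The vector $JP$ is orthogonal to $P$ and has square $-s$. In the rest frame of $P$ it is $i\sqrt s\,{\bf w}$, with ${\bf w}$ a possibly complex three-vector satisfying ${\bf w}^2=1$. If $\boldsymbol\nu$ is the direction of $l_1$, then

$$\kappa(l_1,l_2)=\frac s4\big(1-(\boldsymbol\nu\cdot{\bf w})^2\big),\qquad \overline{\kappa^2}=\frac{s^2}{16}\Big(1-\frac23+\frac15\Big)=\frac{s^2}{30}.$$

It follows that

$$C_s=\frac{\lambda^4\,c_s\,s^2K}{30\,(32\pi^2)^3}.\tag{21}$$

This is a polynomial, since $s^2K=M_{12}M_{21}M_{34}M_{43}$. The other channels follow by permuting the legs, with $c_t=d^{adij}d^{bcij}$ and $c_u=d^{acij}d^{bdij}$. Eq. (20) now gives

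$$\boxed{\ {\cal A}^{(3)}=\frac1\epsilon\,\frac{\lambda^4\,K}{90\,(32\pi^2)^3}\,\big(c_s\,s^2+c_t\,t^2+c_u\,u^2\big)+O(\epsilon^0)\ }\tag{22}$$

By (17), this is the four-point matrix element of the following term in the effective action:

$$-\frac1\epsilon\,\frac{\lambda^2}{180\,(32\pi^2)^3}\int d^4x\ d^{abij}d^{cdij}\,F^a_{\mu\nu}F^b_{\mu\nu}\,F^c_{\rho\sigma}F^d_{\rho\sigma}.\tag{23}$$

The result is local and gauge invariant, as (3) requires. Neither property was imposed on the cut, so this is a check of the calculation.

Finally, give all four legs the same colour $X\neq0$. Then

$$c_s=c_t=c_u=\sum_{i,j}d(X,X,T^i,T^j)^2 .$$

This is positive, because $d(X,X,X,X)={\rm tr}X^4>0$. The divergence is a non-zero multiple of $K(s^2+t^2+u^2)$ for every compact simple group, which completes the derivation of (B).

## 6 Discussion

The KWZW model first diverges on shell at three loops in four dimensions, and at one loop in all higher even dimensions. The divergences are gauge-invariant functions of $A$, so they are invariant under the toroidal symmetry.

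What the symmetry does is to exclude divergences with few derivatives. The cancellations of $b_1$ and $b_2$ occur in every dimension, but they suffice for finiteness only when $n\le2$. Eq. (9) shows that the vanishing of tree scattering, which reflects the integrability of the self-dual equation, also stops at $n=2$.

The all-order argument of [5] assumes that the curvature entering the background-field expansion vanishes. That curvature is the self-dual field strength $F$, which is non-zero on a general solution. The 4D model stays finite through two loops because its tree amplitudes vanish. It diverges as soon as two one-loop amplitudes can meet across a cut.

The three-loop logarithms depend only on (18). No invariant finite counterterm can change that amplitude, because the invariant terms with four derivatives reduce on shell to (6). The logarithms therefore do not depend on the choice of a symmetric subtraction scheme.

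The tensor $d^{abcd}$ is the one that appears in the twistor-space anomaly of [7], and (23) is quadratic in it. This is consistent with the absence of logarithms once the extra field of [7] cancels the anomaly. Without that field, the $SO(8)$ model diverges like all the others.

We have not evaluated the three-loop graphs individually, and a direct evaluation would be an independent test of (22). It also remains open which matter fields, if any, make the model finite for $n\ge3$ while preserving the toroidal algebra. Eq. (16) is the one-loop term that they would have to cancel.

## References

[1] T. Inami, H. Kanno and T. Ueno, Mod. Phys. Lett. A12 (1997) 2757, hep-th/9704010.

[2] S. K. Donaldson, Proc. London Math. Soc. 50 (1985) 1; V. P. Nair and J. Schiff, Phys. Lett. B246 (1990) 423; Nucl. Phys. B371 (1992) 329.

[3] T. Inami, H. Kanno, T. Ueno and C.-S. Xiong, hep-th/9610187.

[4] A. Losev, G. Moore, N. Nekrasov and S. Shatashvili, hep-th/9509151.

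[5] S. V. Ketov, hep-th/9604141.

[6] D. Cangemi, hep-th/9605208 and hep-th/9610021; G. Chalmers and W. Siegel, hep-th/9606061.

[7] K. Costello, arXiv:2111.08879.

[8] Z. Bern, H.-H. Chi, L. Dixon and A. Edison, arXiv:1701.02422.

[9] D. V. Vassilevich, Phys. Rep. 388 (2003) 279.

[10] W. A. Bardeen, Prog. Theor. Phys. Suppl. 123 (1996) 1; V. E. Korepin and T. Oota, J. Phys. A29 (1996) L625; A. A. Rosly and K. G. Selivanov, Phys. Lett. B399 (1997) 135.

[11] Z. Bern and A. G. Morgan, Nucl. Phys. B467 (1996) 479.

[12] G. Sterman, Phys. Rev. D17 (1978) 2773.
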